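\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}

\begin{document}

\title{A short proof of tower bounds for vector space Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_q(t_1,\ldots,t_k)$ be the least $n$ for which every $k$-coloring of the one-dimensional subspaces of $\F_q^n$ has, for some $i$, a $t_i$-dimensional subspace of color $i$. Frederickson and Yepremyan bounded this number by a tower of height $\sum_{i<k}(t_i-1)+1$ when $q\in\{2,3\}$. Over $\F_3$, their proof rests on the arithmetic triangle removal lemma of Fox and Lov\'asz. We give a short, self-contained proof with the same constants, which needs no removal lemma and no counting of homomorphisms. Small variations of the argument show that a tower of height $t$ suffices when $t_1=\cdots=t_k=t$, whatever the number of colors, and that $R_3(2,t)=O(t3^t)$. The first of these bounds answers a question of Bishnoi and Kucheriya.
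\end{abstract}

\section{Introduction}

This paper concerns upper bounds in the Ramsey theory of finite vector spaces. Given a coloring of the one-dimensional subspaces of $\F_q^n$, say that a subspace has color $i$ if all of its one-dimensional subspaces do. Let $R_q(t_1,\ldots,t_k)$ be the least $n$ such that every coloring with colors $1,\ldots,k$ has, for some $i$, a $t_i$-dimensional subspace of color $i$. When all the $t_i$ equal $t$, we abbreviate this to $R_q(t;k)$. Graham, Leeb, and Rothschild \cite{GLR} proved that these numbers are finite, and a result of Taylor \cite{T} bounds $R_2(t;k)$ by a tower of height $2k(t-1)$.

Frederickson and Yepremyan \cite{FY} lowered this height and also treated $\F_3$. Their constants are $\sigma_2:=2$ and $\sigma_3:=C_0$, where
\[
C_0:=1+\frac{1}{\log_3(3/\theta)}\approx 13.901,
\qquad
\theta:=\min_{0<z\le1}\frac{1+z+z^2}{z^{2/3}}\approx 2.7551.
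\]
For $q\in\{2,3\}$, define the tower of height $h$ with $x$ on top by $T_1(x):=x$ and $T_{h+1}(x):=\sigma_q^{T_h(x)}$. Our main purpose is to give a simpler proof of their main theorem \cite[Theorem 1.3]{FY}.

\begin{theorem}[Frederickson, Yepremyan]\label{thm:main}
Let $q\in\{2,3\}$, $k\ge2$, and $t_k\ge\cdots\ge t_1\ge2$. Then
\[
R_q(t_1,\ldots,t_k)\le T_{h+1}(3t_k),\qquad\text{where } h=\sum_{i=1}^{k-1}(t_i-1).
\]
\end{theorem}

Bishnoi and Kucheriya \cite{BK} recently used hypergraph Ramsey numbers to bound $R_2(t;k)$ by a tower of height $2^{t-1}-1$ with $O_t(k\log k)$ on top. They asked whether a height independent of $k$ also suffices over $\F_3$. Applying our argument to all colors at once shows that it does.

\begin{theorem}\label{thm:colors}
For $q\in\{2,3\}$ and all $t,k\ge2$, we have $R_q(t;k)\le T_t(2k^2)$.
\end{theorem}

In the off-diagonal case, Nelson and Nomoto \cite{NN} showed that $R_2(2,t)\le(t+1)2^t$. Frederickson and Yepremyan \cite[Theorem 1.5]{FY} proved that $R_2(2,t)=O(t6^{t/4})$ and $R_3(2,t)=O(tC_0^t)$. We recover both of their estimates with smaller bases.

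\begin{theorem}\label{thm:off}
For every $t\ge2$,
\[
R_2(2,t)\le(t+4)2^{\lceil t/2\rceil+1}
\qquad\text{and}\qquad
R_3(2,t)\le 7t3^t.
\]
\end{theorem}

Over $\F_2$, the bound $R_2(2,t)=O(t^7)$ of Hunter and Pohoata \cite{HP} is much stronger, but it depends on the Kelley--Meka method.

The proof of Theorem \ref{thm:main} in \cite{FY} finds a large affine subspace inside a dense color class, and then uses it to enlarge a monochromatic linear subspace. We keep this outline, which is also the classical route from the affine Ramsey theorem to the projective one (see \cite[Appendix B]{F}). The difficult step is finding the affine subspace. Both proofs of that step in \cite{FY}, like the earlier one of Fox and Pham \cite{FP}, start from the fact that a set of density $\alpha$ in $\F_3^n$ has three-term progression density at least $\alpha^{C_0}$. They obtain this from the removal lemma of Fox and Lov\'asz \cite{FL}, which in turn builds on the multicolored form of the cap set theorem.

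We do not count progressions in the whole space. We fix one small subspace $X$ and discard the points of our set that lie on none of its lines parallel to $X$. The discarded points form a line-free set in each coset of $X$, so there are few of them, and the pigeonhole principle finds a popular direction in $X$. This uses only the ordinary cap set theorem and gives the same constant $C_0$. We also replace the separate two-color and multicolor inductions of \cite{FY} by one recurrence. The polynomial method is still needed over $\F_3$, and we include that argument in full. Sections \ref{sec:prelim}--\ref{sec:main} thus prove Theorem \ref{thm:main} without quoting any result.

Several ingredients are due to others. The cap set theorem was proved by Ellenberg and Gijswijt \cite{EG}, following Croot, Lev, and Pach \cite{CLP}, and the proof we give is essentially Petrov's \cite{P}. Induction along a popular direction is the argument of Bonin and Qin \cite{BQ} and of Fox and Pham \cite{FP}. Combining the cap set theorem with averaging over small subspaces is an idea in the style of Varnavides; see \cite{DP,G} for supersaturation results of this kind. Induction on the number of colors, as in Theorem \ref{thm:colors}, is familiar from Brauer's theorem; see \cite{C} for a quantitative version. The ternary case of Theorem \ref{thm:off} adapts an idea of Croot, Ruzsa, and Schoen \cite{CRS} for finding progressions in sumsets.

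\section{Preliminaries}\label{sec:prelim}

Throughout, $q\in\{2,3\}$, $\sigma:=\sigma_q$, and $V$ is an $n$-dimensional vector space over $\F_q$. An \emph{$r$-space} is a linear subspace of dimension $r$. An \emph{affine $r$-space} is a coset of an $r$-space, and a \emph{line} is an affine $1$-space. The \emph{density} of $A\subseteq V$ is $|A|/|V|$. We give each nonzero vector the color of its span, so that a color class is a subset of $V\setminus\{0\}$ closed under multiplication by nonzero scalars.

We need two simple facts. The first is a weak form of the Bose--Burton theorem \cite{BB}, proved as in \cite{HP}.

\begin{lemma}\label{lem:dense}
Let $1\le r\le n$. If $A\subseteq V\setminus\{0\}$ meets every $r$-space, then $A$ has density at least $q^{-r}$.
\end{lemma}

\begin{proof}
A uniformly random $r$-space contains a given nonzero vector with probability $(q^r-1)/(q^n-1)\le q^{r-n}$. It always contains a vector of $A$, so $|A|q^{r-n}\ge1$.
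\end{proof}

\begin{lemma}\label{lem:extend}
If an $s$-space $U$ has color $i$, and all vectors of some coset $u+U$ have color $i$, then there is an $(s+1)$-space of color $i$.
\end{lemma}

\begin{proof}
The zero vector has no color, so $u\notin U$. Every vector of $U+\F_qu$ lies in $U$ or is a nonzero multiple of a vector in $u+U$.
\end{proof}

\section{Affine Subspaces of Dense Sets}\label{sec:affine}

We begin with lines. For $q=3$, the following is the cap set theorem.

\begin{lemma}\label{lem:lines}
If $A\subseteq\F_q^m$ contains no line, then its density is at most $(q-1)q^{-m/(\sigma-1)}$.
\end{lemma}

\begin{proof}
For $q=2$, this says that $|A|\le1$, which holds because any two points form a line. For $q=3$, it says that $|A|\le2\theta^m$.

Write functions $\F_3^m\to\F_3$ as polynomials with all exponents in $\{0,1,2\}$. Let $F$ be the space of those that vanish outside $A$ and have total degree less than $4m/3$. Replacing each exponent $e$ by $2-e$ shows that there are as many monomials of degree at least $4m/3$ as of degree at most $2m/3$. For every $0<z\le1$, this number is at most $z^{-2m/3}(1+z+z^2)^m$. Hence
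\[
\dim F\ge|A|-\theta^m.
\]

Let $f,g\in F$. The polynomial $f(x)g(y)f(-x-y)$ has $2m$ variables and degree less than $4m$. Each of its monomials therefore has a variable with exponent $0$ or $1$, and so sums to zero over $\F_3^{2m}$. Since $A$ contains no line, $x$, $y$, and $-x-y$ can all lie in $A$ only if they are equal. Thus
\begin{equation}\label{eq:zero}
\sum_{x\in A}f(x)^2g(x)=\sum_{x,y\in\F_3^m}f(x)g(y)f(-x-y)=0.
\end{equation}

Fix a linear order on $A$. By Gaussian elimination, exactly $\dim F$ points occur as the first point of the support of a nonzero member of $F$, and exactly $\dim F$ occur as the last. If $\dim F>|A|/2$, then some point is first for some $f\in F$ and last for some $g\in F$. The left side of \eqref{eq:zero} then has exactly one nonzero term, which is impossible. So $|A|-\theta^m\le\dim F\le|A|/2$, as required.
\end{proof}

We now pass directly from lines to affine subspaces of any dimension.

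\begin{lemma}\label{lem:flats}
Let $a,r\ge0$ be integers, and let $n\ge(a+3)\sigma^r$. Then every $A\subseteq V$ of density at least $q^{-a}$ contains an affine $r$-space.
\end{lemma}

\begin{proof}
We induct on $r$, the case $r=0$ being trivial. For $r\ge1$, put
\[
m:=\lceil(\sigma-1)(a+1)\rceil,\qquad b:=a+1+m.
\]
Then $b+4\le\sigma(a+3)$: equality holds if $\sigma=2$, and otherwise $b+4\le\sigma(a+1)+5\le\sigma(a+3)$. So $n\ge(b+4)\sigma^{r-1}$, which gives $n\ge m$ and $n-1\ge(b+3)\sigma^{r-1}$.

Fix an $m$-space $X\subseteq V$. For each nonzero $d\in X$, let
\[
A_d:=\{x\in V: x+\F_qd\subseteq A\}.
\]
The set $A\setminus\bigcup_dA_d$ contains no line inside any coset of $X$. By Lemma \ref{lem:lines}, applied in each coset, its density is at most $(q-1)q^{-a-1}$. Hence $\bigcup_dA_d$ has density at least $q^{-a-1}$, and some $A_d$ has density at least $q^{-a-1-m}=q^{-b}$.

This set $A_d$ is a union of cosets of $\F_qd$, so its image in the $(n-1)$-dimensional space $V/\F_qd$ has the same density. By induction, the image contains an affine $(r-1)$-space. Its preimage is an affine $r$-space in $A$.
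\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

One recurrence handles any number of colors. Entries equal to $1$ are allowed in it.

\begin{proposition}\label{prop:step}
Let $t_1\ge2$, and suppose that $r:=R_q(t_1-1,t_2,\ldots,t_k)$ is finite. Then
\[
R_q(t_1,\ldots,t_k)\le\lceil(r+3)\sigma^r\rceil.
\]
\end{proposition}

\begin{proof}
Let $n=\lceil(r+3)\sigma^r\rceil$, and consider a coloring of $V$ with no $t_i$-space of color $i$ for any $i\ge2$. By the definition of $r$, every $r$-space contains a $(t_1-1)$-space of color $1$. In particular, color class $1$ meets every $r$-space, so it has density at least $q^{-r}$ by Lemma \ref{lem:dense}. By Lemma \ref{lem:flats}, it contains a coset $u+W$ of an $r$-space $W$. Now $W$ itself contains a $(t_1-1)$-space $U$ of color $1$, and $u+U\subseteq u+W$. Lemma \ref{lem:extend} gives a $t_1$-space of color $1$.
\end{proof}

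\begin{proof}[Proof of Theorem \ref{thm:main}]
For every integer $r\ge2$,
\[
3\lceil(r+3)\sigma^r\rceil\le(3r+10)\sigma^r\le4^r\sigma^r\le\sigma^{3r}.
\]
Start from $R_q(1,\ldots,1,t_k)=t_k$, and raise the first $k-1$ entries to $t_1,\ldots,t_{k-1}$, one unit at a time. This takes $h$ steps, and every Ramsey number along the way is at least $t_k\ge2$. By Proposition \ref{prop:step} and the symmetry of the colors, each step turns a bound $3R_q(\cdots)\le x$ into a bound $3R_q(\cdots)\le\sigma^x$. Therefore $3R_q(t_1,\ldots,t_k)\le T_{h+1}(3t_k)$.
\end{proof}

\begin{remark}
Since $R_3(1,t)=t$, a single application of Proposition \ref{prop:step} already gives the bound $R_3(2,t)=O(tC_0^t)$ of \cite{FY}.
\end{remark}

\section{Proof of Theorem \ref{thm:colors}}

The height in Theorem \ref{thm:main} grows with $k$ because each step makes progress in only one color. The next observation lets us find parallel affine subspaces in all colors at once.

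\begin{lemma}\label{lem:translates}
If $A_1,\ldots,A_p\subseteq V$ each have density at least $\alpha$, then there are $v_1,\ldots,v_p\in V$ such that $\bigcap_i(A_i+v_i)$ has density at least $\alpha^p$.
\end{lemma}

\begin{proof}
If the $v_i$ are independent and uniformly random, each point lies in the intersection with probability at least $\alpha^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colors}]
Let $r:=R_q(t-1;k)$. Fix $2\le j\le k$, and let $m:=R_q(t;j-1)$. We claim that
\begin{equation}\label{eq:colors}
R_q(t;j)\le\lceil(jm+3)\sigma^r\rceil.
\end{equation}
Suppose that a space of this dimension has a coloring with classes $A_1,\ldots,A_j$ and no monochromatic $t$-space. By the definition of $m$, every $m$-space uses all $j$ colors. So each $A_i$ has density at least $q^{-m}$ by Lemma \ref{lem:dense}. By Lemmas \ref{lem:translates} and \ref{lem:flats}, some intersection $\bigcap_i(A_i+v_i)$ contains a coset of an $r$-space $W$. Thus \emph{every} color class contains a coset of $W$. By the definition of $r$, there is a monochromatic $(t-1)$-space in $W$. Whatever its color, Lemma \ref{lem:extend} yields a monochromatic $t$-space. This contradiction proves \eqref{eq:colors}.

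Since $m\ge2$, the right side of \eqref{eq:colors} is at most $(k+2)m\sigma^r\le m\sigma^{r+k}$. Also $R_q(t;1)=t\le r+1\le\sigma^r$. Applying \eqref{eq:colors} for $j=2,\ldots,k$ gives
\[
R_q(t;k)\le\sigma^{r+(k-1)(r+k)}=\sigma^{kr+k(k-1)}.
\]
As $2k^2\le\sigma^{2k-1}$, it follows that
\begin{equation}\label{eq:iterate}
2k^2R_q(t;k)\le\sigma^{kr+k^2+k-1}\le\sigma^{2k^2R_q(t-1;k)}.
\end{equation}
Starting from $R_q(1;k)=1$ and applying \eqref{eq:iterate} $t-1$ times, we obtain $2k^2R_q(t;k)\le T_t(2k^2)$.
\end{proof}

\section{Bounds on $R_q(2,t)$}

Here the aim is to find a red line whose direction is also red.

\begin{proof}[Proof of Theorem \ref{thm:off}]
Consider a red-blue coloring of $V$ with no blue $t$-space, and let $A$ be the red class. Then $A$ meets every $t$-space, so its density is at least $q^{-t}$ by Lemma \ref{lem:dense}. By Lemma \ref{lem:extend}, it suffices to find $d\in A$ such that $A$ contains a coset of $\F_qd$.

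First let $q=2$ and $r:=\lceil t/2\rceil$. Take $V=X_1\oplus X_2$, where each $X_j$ has dimension $(t+4)2^r$. Let $B_j$ be the set of $x\in A$ for which there is no $r$-space $W\subseteq X_j$ with $x+W\subseteq A$. Then $B_j$ contains no affine $r$-space inside any coset of $X_j$. By Lemma \ref{lem:flats}, applied in each coset, $B_j$ has density less than $2^{-t-1}$. So there is some $x\in A\setminus(B_1\cup B_2)$, and there are $r$-spaces $W_j\subseteq X_j$ with $x+W_j\subseteq A$ for $j=1,2$. The space $W_1\oplus W_2$ has dimension at least $t$, so it contains a red vector $d=w_1+w_2$ with $w_j\in W_j$. Then $\{x+w_1,x+w_2\}\subseteq A$ is a coset of $\F_2d$.

Now let $q=3$ and $n=7t3^t$, and identify $V$ with the field of order $3^n$. Fix a $t$-space $\Lambda\subseteq V$, and let $\lambda_1,\ldots,\lambda_p$ span its $p=(3^t-1)/2$ one-dimensional subspaces. Each dilate $\lambda_i^{-1}A$ has density at least $3^{-t}$. By Lemma \ref{lem:translates}, these dilates have translates whose intersection has density at least $3^{-tp}$. Since
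\[
\frac{n}{C_0-1}>\frac{t3^t}{2}\ge tp+1,
\]
Lemma \ref{lem:lines} gives a line in this intersection, say a coset of $\F_3e$. Thus $A$ contains a coset of $\F_3\lambda_ie$ for every $i$. But $\Lambda e$ is a $t$-space, so one of the vectors $\lambda_ie$ is red, and we take it as $d$.
\end{proof}

\section{Concluding Remarks}

Over $\F_2$, one may start the iteration of \eqref{eq:iterate} from the classical bound $R_2(2;k)=O(k\log k)$ (see \cite{BK}). This saves one more level and gives $R_2(t;k)\le T_{t-1}(O(k^3\log k))$.

The restriction $q\in\{2,3\}$ enters the proofs of Theorems \ref{thm:main} and \ref{thm:colors} only through Lemma \ref{lem:lines}. If that lemma holds over another field $\F_q$ with some constant $\sigma_q\ge3$, then both theorems hold over $\F_q$ with the same proofs, and the last argument of the previous section gives $R_q(2,t)=O_q(tq^t)$. We do not know whether the height in Theorem \ref{thm:colors} can be made independent of $t$ as well.

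\end{document}
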